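\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gI}{{\rm I}}
\newcommand{\gII}{{\rm II}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}
\begin{center}
{\Large\bf Weakening of statistical interactions by arbitrary linear
spin-orbit coupling in uniform and trapped quantum gases}
\end{center}
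\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gupta, Singh and Bosse inferred from the second virial coefficient and from
numerical plots that Weyl spin-orbit coupling weakens the exchange attraction
of ideal bosons and the exchange repulsion of ideal fermions. We prove this at
every temperature and particle number, and for every linear coupling of
pseudospin-$\frac12$ particles in two or three dimensions. For fermions in any
convex trap, without a Zeeman field, the coupling lowers the pressure and
raises the compressibility. For bosons in any trap and any Zeeman or Raman
field, it raises the pressure and lowers the compressibility and the
condensation temperature. The inequalities are strict unless the coupling can
be gauged away. In zero field, the Weyl coupling changes the pressure more than
any other coupling with the same largest component. For uniform gases and
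power-law traps in zero field, the weakening due to a non-Abelian coupling grows
monotonically with its overall strength if and only if the band minima form a
ring or a sphere. Counterexamples show that the additional hypotheses for
fermions cannot simply be dropped.
\end{abstract}

\head{I. INTRODUCTION}

Laser fields can couple the motion of a neutral atom to two of its internal
states. The spin-orbit coupling (SOC) realized by Lin \emph{et al.}\ \cite{lin}
has equal Rashba and Dresselhaus parts and comes with a Raman field. The
isotropic three-dimensional version, or Weyl coupling, was proposed by Anderson
\emph{et al.}\ \cite{anderson}. Such couplings affect the equation of state even
when there are no forces between the atoms. At a given temperature and density,
an ideal Fermi gas has a higher pressure than a classical gas and an ideal Bose
gas has a lower one. These differences are what is meant by statistical
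repulsion and attraction, and they depend on the one-particle spectrum.

Several particular couplings have been examined. He and Yu \cite{heyu} studied
the uniform Weyl gas, mainly at high and low temperatures. A reduction of the
Pauli pressure by SOC was noted by Han and S\'a de Melo \cite{han} and by Ghosh
\emph{et al.}\ \cite{ghosh}, and Liang \emph{et al.}\ \cite{liang} computed the
compressibility of Fermi superfluids with Rashba coupling and a Zeeman field.
Condensation temperatures of ideal gases were calculated by Hu and Liu
\cite{huliu} for Rashba coupling, and in Refs.~\cite{zheng,idealTc} for
Raman-induced coupling. Exact densities of states are known for
three-dimensional Rashba gases \cite{yuzhai} and for planar Rashba--Dresselhaus
gases \cite{planar}.

The closest work is that of Gupta, Singh and Bosse \cite{gsb}. They obtained the
grand potential of uniform and harmonically trapped Weyl gases, and concluded
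that the statistical interaction becomes steadily weaker as the coupling grows.
Their analytical evidence is the second virial coefficient of the uniform gas.
For degenerate and trapped gases the conclusion rests on plots at selected
parameters. We know of no proof that covers all temperatures and densities, even
for Weyl coupling, and of no general statement for other couplings or traps.

Here we prove three such statements, each valid at all temperatures and particle
numbers. Result~1 concerns fermions with any linear coupling in any convex trap.
Result~2 concerns bosons with any linear coupling, in any trap and any Zeeman
field, and so includes the Hamiltonian of Ref.~\cite{lin}. Both results also
identify the Weyl coupling as the extreme case in zero field. Result~3
determines the couplings for which the weakening is monotonic. It confirms the
monotonicity claimed in Ref.~\cite{gsb} for Weyl coupling, and shows that it
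fails for generic couplings.

The general tools are known. We use Pr\'ekopa's theorem \cite{prekopa}, and
sign-change arguments from the theory of total positivity and dispersive
ordering \cite{karlin,lewis}. For the Zeeman field we use the matrix-valued
logarithmic Sobolev inequality \cite{bakry,gao,li}, in the manner of Herbst's
argument \cite{ledoux}; see Ref.~\cite{ercan} for a recent matrix version of
that argument.

Section II defines the model and derives two representations of the partition
function. Section III proves the three results. Section IV discusses special
cases and counterexamples, and Section V is a summary. Appendices A and B supply
two inequalities needed for bosons, and Appendix C completes the proof of
monotonicity for fermions.

\head{II. SPIN-ORBIT-COUPLED SYSTEMS}
\noindent\textbf{A. Basic Aspects}\smallskip

We set $\hbar=m=k_B=1$ and $\beta=1/T$. In dimension $d=2$ or $3$ the
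one-particle Hamiltonian is
\begin{equation}\label{H}
H(\bk,\br)=\tfrac12k^2+U(\br)+\bs\cdot(A\bk+\bh),
\end{equation}
where $A$ is a real $3\times d$ matrix and $\bh$ is a constant Zeeman field. Let
$\kappa_1\ge\kappa_2\ge\kappa_3\ge0$ be the singular values of $A$, with
$\kappa_3=0$ when $d=2$. The Weyl, Rashba and equal Rashba--Dresselhaus couplings
correspond to $(\kappa,\kappa,\kappa)$, $(\kappa,\kappa,0)$ and $(\kappa,0,0)$.

A trap is any measurable $U$ with values in $[0,\infty]$ and essential infimum
zero, such that $\int\e^{-\beta U}\dd\br<\infty$ for all $\beta>0$. For the
uniform gas, $U=0$ in a convex container and $U=\infty$ outside. As in
Ref.~\cite{gsb}, states are counted semiclassically, with the measure
$\dd\bk\,\dd\br/(2\pi)^d$. No further approximation is made.

If $\bh$ and the columns of $A$ all lie on one line, then $H$ is diagonal in a
fixed spin basis. A spin-dependent shift of momentum then removes the coupling,
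up to a constant energy. We call such a coupling \emph{removable}. For $\bh=0$
this means $\kappa_2=0$.

We measure the energy of each gas from the bottom of its own spectrum. Let
$\cN(\eps)$ be the number of states below $\eps$, and let
$Z(\beta)=\int\e^{-\beta\eps}\dd\cN$. With this choice of origin,
$\beta^{-1}\ln Z\to0$ as $\beta\to\infty$. Put $\eta=1$ for bosons and $\eta=-1$
for fermions, and define
\begin{equation}\label{PN}
P=\int\cN(\eps)f(\eps-\mu)\,\dd\eps,\quad
N=\frac{\partial P}{\partial\mu},\quad
\chi=\frac{\partial N}{\partial\mu},\quad
f(x)=\frac1{\e^{\beta x}-\eta}.
\end{equation}
Here $P$ is minus the grand potential. It equals the pressure times the volume
$V$, or the harmonic pressure times the harmonic volume of Ref.~\cite{gsb}. The
isothermal compressibility is $V\chi/N^2$. Since the volume is held fixed, we
simply call $P$ the pressure and $\chi$ the compressibility.

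For bosons $\mu\le0$, and the normal phase holds at most
$N_c=\sum_{\ell\ge1}Z(\ell\beta)$ particles. This sum is either infinite at all
temperatures, in which case $T_c=0$, or increases continuously from $0$ to
$\infty$ with $T$, in which case $N_c(T_c)=N$ defines $T_c$. For $N\ge N_c$ the
pressure is constant and we put $\chi=\infty$. For both statistics,
\begin{equation}\label{int}
P(T,N)=\int_0^N\frac{N'\,\dd N'}{\chi(T,N')}.
\end{equation}

A classical gas has $\chi=\beta N$ and $P=NT$. Since $-f'=\beta f(1+\eta f)$,
fermions always have $\chi<\beta N$ and $P>NT$, and bosons satisfy the opposite
inequalities. We say that the statistical interaction is \emph{weaker} in gas II
than in gas I if, at every common $T>0$ and $N>0$,
\begin{equation}\label{weaker}
\chi_\gII\ge\chi_\gI\quad\text{(fermions)},\qquad
\chi_\gII\le\chi_\gI\quad\text{(bosons)}.
\end{equation}
It is \emph{strictly weaker} if the inequality is strict whenever $\chi_\gII$ is
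finite. By Eq.~(\ref{int}), $P_\gII$ then lies strictly between $P_\gI$ and $NT$.

\head{B. Partition Function and Density of States}

In the rest of this section $\bh=0$. The subscripts $A$ and $0$ denote the
coupled and uncoupled gases in the same trap. The bottom of the coupled spectrum
is at $-\kappa_1^2/2$, so
\begin{equation}
Z_A=Z_0\,w(\beta),\qquad
w(\beta)=\e^{-\beta\kappa_1^2/2}\,
\EE\cosh\Big(\beta\sum_{i=1}^3\kappa_i^2g_i^2\Big)^{1/2},
\end{equation}
where the $g_i$ are independent standard Gaussian variables.

Use polar coordinates for $(g_1,g_2,g_3)$, with polar axis 1, polar cosine $t$ and
azimuth $\varphi$. Let $\langle\cdot\rangle$ denote the uniform average over
$t\in[0,1]$ and $\varphi\in[0,2\pi)$, and put
\begin{equation}
b^2=\kappa_2^2\cos^2\varphi+\kappa_3^2\sin^2\varphi,\qquad
a^2=\kappa_1^2t^2+b^2(1-t^2).
\end{equation}
The radial integral
$\sqrt{2/\pi}\int_0^\infty u^2\e^{-u^2/2}\cosh(ux)\,\dd u=(1+x^2)\e^{x^2/2}$
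turns the Gaussian average into $\langle(1+\beta a^2)\e^{\beta a^2/2}\rangle$. Now
\begin{equation}\label{parts}
(1+\beta a^2)\e^{\beta a^2/2}
=\frac{\partial}{\partial t}\big(t\,\e^{\beta a^2/2}\big)
+\beta b^2\e^{\beta a^2/2}.
\end{equation}
Integration over $t$ therefore gives
\begin{equation}\label{w}
w(\beta)=1+\beta\big\langle b^2\e^{-\beta\delta}\big\rangle,\qquad
\delta=\tfrac12(\kappa_1^2-b^2)(1-t^2)\ge0.
\end{equation}

Inverting the Laplace transform yields
$\cN_A(\eps)=\cN_0(\eps)+\langle b^2\rho_0(\eps-\delta)\rangle$. Here
\begin{equation}\label{rho0}
\rho_0(\eps)=\frac{2}{(2\pi)^{d/2}\Gamma(d/2)}
\int_{U(\br)<\eps}[\eps-U(\br)]^{d/2-1}\dd\br
\end{equation}
is the uncoupled density of states. Equation (\ref{PN}) then gives
\begin{align}
P_A(\mu)&=P_0(\mu)+\langle b^2N_0(\mu-\delta)\rangle,\label{PA}\\
N_A(\mu)&=N_0(\mu)+\langle b^2\chi_0(\mu-\delta)\rangle,\label{NA}\\
\chi_A(\mu)&=\chi_0(\mu)+\langle b^2\chi_0'(\mu-\delta)\rangle,\label{chiA}
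\end{align}
where a prime on $\chi$ denotes $\partial/\partial\mu$. For Weyl coupling,
denoted by the subscript $W$, we have $b=\kappa$, $\delta=0$ and
$w=1+\beta\kappa^2$.

\head{C. Relation to the Weyl Gas}

Let $d=3$, and take a Weyl gas of strength $\kappa>0$ with $\kappa\ge\kappa_1$.
With $\theta=b^2/\kappa^2\in[0,1]$, Eq.~(\ref{w}) gives
\begin{equation}\label{ratio}
\frac{Z_A}{Z_W}=\langle\theta\e^{-\beta\delta}\rangle
+\frac{1-\langle\theta\e^{-\beta\delta}\rangle}{1+\beta\kappa^2}.
\end{equation}
The first term is the Laplace transform of a positive measure. The second is the
Laplace transform of
\[
\kappa^{-2}\e^{-v/\kappa^2}
\Big[1-\big\langle\theta\,\e^{\delta/\kappa^2}\,\Theta(v-\delta)\big\rangle\Big],
\qquad v\ge0,
\]
where $\Theta$ is the step function. This function is nonnegative, because
$\delta/\kappa^2\le(1-\theta)/2$ and $\theta\e^{(1-\theta)/2}\le1$. The ratio
(\ref{ratio}) tends to $1$ as $\beta\to0$. Hence there is a probability measure
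$\nu$ on $[0,\infty)$ such that
\begin{equation}\label{mix}
Z_A(\beta)=Z_W(\beta)\int\e^{-\beta v}\nu(\dd v),\qquad
P_A(\mu)=\int P_W(\mu-v)\,\nu(\dd v).
\end{equation}
Thus the gas is thermodynamically a mixture of Weyl gases with shifted energies.

Both spectra start at zero, so $\nu$ can be a point mass only at $v=0$. In that
case $\langle b^2\rangle=\kappa^2$, which means that $A$ is itself the Weyl
coupling $(\kappa,\kappa,\kappa)$.

\head{III. ANALYTICAL THERMODYNAMICS}
\noindent\textbf{A. Fermi Gases}\smallskip

Let $\bh=0$ and let $U$ be convex. Pr\'ekopa's theorem \cite{prekopa} states that
integrating a log-concave function over some of its variables gives a
log-concave function of the others. Since $d\ge2$, the integrand in
Eq.~(\ref{rho0}), extended by zero, is log-concave in $(\eps,\br)$. So $\rho_0$ is
log-concave, and this is the only consequence of convexity that we use.

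The functions $f$ and $\psi=-f'=\beta/[4\cosh^2(\beta x/2)]$ are also
log-concave. By the same theorem, so are
\[
N_0(\mu)=\int\rho_0(\eps)f(\eps-\mu)\,\dd\eps,\qquad
\chi_0(\mu)=\int\rho_0(\eps)\psi(\eps-\mu)\,\dd\eps.
\]
Moreover, $\ln\chi_0$ is strictly concave. Otherwise it would be affine on an
interval, and hence everywhere by analyticity. Its behavior as $\mu\to-\infty$
would then force $\chi_0=\beta Z_0\e^{\beta\mu}$, contradicting
$\psi(x)<\beta\e^{-\beta x}$.

Suppose $\kappa_2>0$. Fix $\mu$ and define $\mu_0$ by $N_0(\mu_0)=N_A(\mu)$.
Equation (\ref{NA}) shows that $\mu_0>\mu$. Put $c=\chi_0'(\mu)/\chi_0(\mu)$. Then
$\chi_0'(x)\ge c\chi_0(x)$ for $x\le\mu$, and $\chi_0'(x)<c\chi_0(x)$ for $x>\mu$.
Equations (\ref{NA}) and (\ref{chiA}) give
\begin{align}
\chi_A(\mu)-\chi_0(\mu)&\ge c\,\langle b^2\chi_0(\mu-\delta)\rangle
=c\,[N_0(\mu_0)-N_0(\mu)]\nonumber\\
&=c\int_\mu^{\mu_0}\chi_0(x)\,\dd x>\chi_0(\mu_0)-\chi_0(\mu).
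\end{align}
Therefore $\chi_A>\chi_0$ at equal $T$ and $N$.

To bound the pressure from below, note that
\[
\frac{\chi_W}{N_W}=\frac{1+\kappa^2\chi_0'/\chi_0}{N_0/\chi_0+\kappa^2}.
\]
The numerator is positive and strictly decreasing in $\mu$, and the denominator
is nondecreasing. Write $P_W=\Phi(N_W)$. Then $\Phi'=N_W/\chi_W$ is strictly
increasing, so $\Phi$ is strictly convex. By Eq.~(\ref{mix}) and Jensen's
inequality,
\[
P_A(\mu)=\int\Phi\big(N_W(\mu-v)\big)\nu(\dd v)\ge\Phi\big(N_A(\mu)\big),
\]
with equality only if $\nu$ is a point mass.

Finally, $N_W=N_0+\kappa^2\chi_0$ implies
$(\partial\mu/\partial\kappa^2)_N=-\chi_0/\chi_W$. It follows that
\begin{equation}\label{deriv}
\Big(\frac{\partial\chi_W}{\partial\kappa^2}\Big)_{T,N}
=\kappa^2\,\frac{\chi_0'^2-\chi_0\chi_0''}{\chi_W},\qquad
\Big(\frac{\partial P_W}{\partial\kappa^2}\Big)_{T,N}
=\kappa^2\,\frac{N_0\chi_0'-\chi_0^2}{\chi_W}.
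\end{equation}
The first numerator is nonnegative, and by analyticity its zeros are isolated.
We have proved the following.

\result{1}{For fermions in any convex trap with $\bh=0$, every non-removable
coupling makes the statistical repulsion strictly weaker:
\[
\chi_A>\chi_0,\qquad NT<P_A<P_0\qquad\text{for all }T>0,\ N>0.
\]
In three dimensions, $P_A\ge P_W$ for the Weyl gas of strength $\kappa_1$, with
equality only if $\kappa_1=\kappa_2=\kappa_3$. For Weyl coupling, $\chi_W$
increases and $P_W$ decreases strictly with $\kappa$.}

\head{B. Bose Gases}

The trap and the field $\bh$ are now arbitrary. We first reduce the comparison of
two Bose gases to a one-particle question. Define
\begin{equation}\label{q}
q(\beta)=\frac1\beta\ln\frac{Z_\gII(\beta)}{Z_\gI(\beta)},\qquad
\text{so that}\qquad q'(\beta)=-\frac{S_\gII-S_\gI}{\beta^2},
\end{equation}
where $S=\ln Z-\beta\,\partial_\beta\ln Z$ is the one-particle entropy.

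Suppose that $q$ is nonincreasing. Since $q(\infty)=0$, we have $q\ge0$. Hence
$N_{c,\gII}\ge N_{c,\gI}$ and $T_{c,\gII}\le T_{c,\gI}$. For $N\ge N_{c,\gI}$ the
inequality (\ref{weaker}) is trivial. For smaller $N$, use
\[
N=\sum_{\ell\ge1}Z(\ell\beta)\e^{\ell\beta\mu},\qquad
\chi=\beta\sum_{\ell\ge1}\ell\,Z(\ell\beta)\e^{\ell\beta\mu},
\]
and put
$d_\ell=Z_\gII(\ell\beta)\e^{\ell\beta\mu_\gII}-Z_\gI(\ell\beta)\e^{\ell\beta\mu_\gI}$.
The particle numbers are equal, so $\sum_\ell d_\ell=0$. The sign of $d_\ell$ is
that of $q(\ell\beta)+\mu_\gII-\mu_\gI$, which is nonincreasing in $\ell$. There is
thus an $L$ with $(\ell-L)d_\ell\le0$ for all $\ell$, and
\begin{equation}
\chi_\gII-\chi_\gI=\beta\sum_\ell(\ell-L)\,d_\ell\le0.
\end{equation}
If $q$ is strictly decreasing, at most one $d_\ell$ vanishes and this inequality
is strict. In that case also $q>0$, so $T_{c,\gII}<T_{c,\gI}$ whenever
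$T_{c,\gI}>0$. Thus \emph{the attraction is weaker in gas II if $q$ is
nonincreasing, and strictly weaker if $q$ is strictly decreasing.}

For $\bh=0$ this criterion gives two comparisons at once.
\begin{itemize}
\item[(i)] Let I be uncoupled and let II have coupling $A$ with $\kappa_2>0$. Then
$q=\beta^{-1}\ln(1+\beta m)$, where $m=\langle b^2\e^{-\beta\delta}\rangle>0$.
This expression decreases strictly with $\beta$ at fixed $m$ and increases with
$m$, while $m$ is nonincreasing in $\beta$. So $q$ is strictly decreasing.
\item[(ii)] Let I have coupling $A$ and let II be the Weyl gas of Section IIC.
Then $\beta q=-\ln\int\e^{-\beta v}\nu(\dd v)$ is concave and vanishes at
$\beta=0$. So $q$ is strictly decreasing unless $\nu$ is a point mass.
\end{itemize}

For $\bh\ne0$ we compare the entropies directly. Let $\bg$ be a standard Gaussian
vector in $\mathbb R^d$, and put
\[
X(\bg)=\exp\big[-\bs\cdot(\beta\bh+\sqrt\beta A\bg)\big],\qquad
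M=\EE X,\qquad Y=\tr M.
\]
The partition function is the product of $Y$, a factor independent of $A$, and an
exponential that fixes the origin of energy. The last factor does not affect the
entropy. It therefore suffices to show that
$\mathcal S_A=\ln Y-\beta\,\partial_\beta\ln Y$ is at least its value
$\mathcal S_0$ at $A=0$ in the same field.

Since $\ln X$ is affine in $\bg$, Gaussian integration by parts gives
\[
\mathcal I[X]\equiv\sum_j\EE\tr(\partial_jX\,\partial_j\ln X)
=-\sqrt\beta\;\EE\tr(X\,\bs\cdot A\bg).
\]
Differentiating $Y$, we find
\begin{equation}\label{dY}
\beta\,\partial_\beta Y=\EE\tr(X\ln X)-\tfrac12\mathcal I[X]\le\tr(M\ln M).
\end{equation}
The last step is the logarithmic Sobolev inequality of Appendix A. Consequently
\begin{equation}\label{spin}
\mathcal S_A\ge-\tr\Big(\frac MY\ln\frac MY\Big).
\end{equation}

The right side is the entropy of the spin density matrix
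$M/Y=(1+\bs\cdot\mathbf m)/2$, and it decreases strictly with $|\mathbf m|$. At
$A=0$ we have $|\mathbf m|=\tanh\beta|\bh|$, and Eq.~(\ref{spin}) is an equality.
Appendix B shows that $|\mathbf m|<\tanh\beta|\bh|$ for every non-removable
coupling. Hence $\mathcal S_A>\mathcal S_0$ for all $\beta$, and $q$ is strictly
decreasing by Eq.~(\ref{q}). This proves the following.

\result{2}{For bosons in any trap and any field $\bh$, every non-removable
coupling makes the statistical attraction strictly weaker than it is without
coupling in the same field. For all $T>0$ and $N>0$,
\[
P_0<P_A<NT,\qquad \chi_A\le\chi_0,\qquad T_{c,A}\le T_{c,0}.
\]
The second inequality is strict in the normal phase of the coupled gas, and the
third is strict if $T_{c,0}>0$. For $d=3$ and $\bh=0$, the attraction is weaker
still in any Weyl gas of strength $\kappa\ge\kappa_1$, so that
\[
P_A\le P_W,\qquad \chi_W\le\chi_A,\qquad T_{c,W}\le T_{c,A}.
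\]
It is strictly weaker unless $A$ is that Weyl coupling.}

\head{C. Dependence on the Coupling Strength}

Let $\bh=0$ and $\kappa_2>0$, and consider the couplings $\lambda A$ with
$\lambda\ge0$. The factor $w(\beta)$ is then replaced by $w(\lambda^2\beta)$.

Suppose first that $\kappa_1=\kappa_2=\kappa$, so that the band minima form a ring
or a sphere. The identity (\ref{parts}) does not use the ordering of the
$\kappa_i$, and we may apply it with polar axis 3. With
$\Delta=(\kappa^2-\kappa_3^2)/2$, this gives
\begin{equation}\label{ring}
w(\beta)=\e^{-\beta\Delta}+\beta\kappa^2\int_0^1\e^{-\beta\Delta t^2}\dd t.
\end{equation}
Using $\int_0^1(1-2\beta\Delta t^2)\e^{-\beta\Delta t^2}\dd t=\e^{-\beta\Delta}$, we
obtain
\[
w'(\beta)=\frac{\kappa_3^2}{2}\,\e^{-\beta\Delta}
+\frac{\kappa^2}{2}\int_0^1\e^{-\beta\Delta t^2}\dd t.
\]
So $w'>0$ and $w''\le0$, and $w'/w$ is strictly decreasing. For two strengths
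$\lambda_\gII>\lambda_\gI$, the function
\begin{equation}\label{qring}
q(\beta)=\int_{\lambda_\gI^2}^{\lambda_\gII^2}\frac{w'(x\beta)}{w(x\beta)}\,\dd x
\end{equation}
is therefore strictly decreasing. The criterion of Section IIIB now proves
monotonic weakening for bosons in any trap.

Appendix C proves the same for fermions whenever $\rho_0\propto\eps^s$ with
$s\ge0$. This covers the uniform gas, with $s=d/2-1$. It also covers every trap
homogeneous of degree $\gamma>0$, with $s=d/2-1+d/\gamma$.

Suppose next that $\kappa_1>\kappa_2>0$. The fugacity expansion gives, in any trap,
\begin{equation}\label{virial}
\frac{P}{NT}=1-\frac{\eta N}{2}\,\frac{Z_0(2\beta)}{Z_0(\beta)^2}\,
r(\lambda^2\beta)+O(N^2),\qquad r(x)=\frac{w(2x)}{w(x)^2}.
\end{equation}
For $y\to\infty$ one has
$\int_0^1\e^{-y(1-t^2)}\dd t=1/(2y)+1/(4y^2)+O(y^{-3})$. Since
$\kappa_1^2-b^2\ge\kappa_1^2-\kappa_2^2>0$, Eq.~(\ref{w}) gives
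$w(x)=w_\infty+C/x+O(x^{-2})$, with
\[
w_\infty=\frac{\kappa_1^2}{\sqrt{(\kappa_1^2-\kappa_2^2)(\kappa_1^2-\kappa_3^2)}},
\qquad
C=\Big\langle\frac{b^2}{(\kappa_1^2-b^2)^2}\Big\rangle>0.
\]
It follows that
\begin{equation}
r(x)=\frac1{w_\infty}\Big[1-\frac{3C}{2w_\infty x}+O(x^{-2})\Big].
\end{equation}
Thus $r$ starts at $r(0)=1$ and approaches its limit $1/w_\infty<1$ from below. At
any temperature there are therefore two strengths such that, for small $N$, the
stronger coupling gives the pressure farther from $NT$.

\result{3}{Let $\bh=0$ and $\kappa_2>0$. If $\kappa_1=\kappa_2$, the statistical
interaction becomes strictly weaker as $\lambda$ increases. This holds for bosons
in any trap, and for fermions in the uniform gas and in every power-law trap. If
$\kappa_1>\kappa_2$, the pressure of a sufficiently dilute gas is not monotonic in
$\lambda$, for either statistics, in any trap and at any temperature.}

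\head{IV. SPECIAL CASES AND DISCUSSION}

For the uniform three-dimensional gas with $\bh=0$, Eq.~(\ref{PA}) reads
\begin{equation}
P_A=\frac{2V}{\eta\beta\Lambda^3}\Big[\Li_{5/2}(\eta z)
+\beta\big\langle b^2\Li_{3/2}(\eta z\e^{-\beta\delta})\big\rangle\Big],
\end{equation}
with $z=\e^{\beta\mu}$ and $\Lambda^2=2\pi\beta$. For Weyl coupling this reduces to
the grand potential of Ref.~\cite{gsb}. The function $r$ then becomes
$(1+2\phi)/(1+\phi)^2$ with $\phi=\beta\kappa^2$, which is the ratio of second
virial coefficients found there.

In a three-dimensional harmonic trap of frequency $\omega$, again with $\bh=0$, the
condensation temperature obeys
\begin{equation}
N=2\Big(\frac{T_c}{\omega}\Big)^3
\Big[\zeta(3)+\frac1{T_c}\big\langle b^2\Li_2(\e^{-\delta/T_c})\big\rangle\Big].
\end{equation}
As $T_{c,0}/\kappa_1^2\to\infty$, this gives
\begin{equation}
T_{c,A}-T_{c,0}\to-\frac{\zeta(2)}{6\zeta(3)}\,(\kappa_2^2+\kappa_3^2).
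\end{equation}
Reference \cite{gsb} left open an apparent conflict with Ref.~\cite{huliu}, which
it read as showing that Rashba coupling does not affect $T_c$ in the thermodynamic
limit. Result~2 shows that Rashba coupling lowers $T_c$ at every $N$, and the
limiting shift above is half that for Weyl coupling. If $N\to\infty$ at fixed
$\kappa^2/\omega$, the \emph{relative} shift vanishes as $N^{-1/3}$ for both
couplings. There is thus no conflict.

The condition on the trap in Result~1 cannot be dropped. Take a three-dimensional
container in which $U$ has two values, $0$ and $U_1>0$. Then
$\cN_0=c_1\eps^{3/2}+c_2(\eps-U_1)_+^{3/2}$ with $c_1,c_2>0$, and $\cN_0''$ diverges
as $\eps\downarrow U_1$. For $\mu$ slightly above $U_1$ and sufficiently small $T$,
it follows that $N_0\chi_0'>\chi_0^2$. The second formula in Eq.~(\ref{deriv}),
which holds in any trap, shows that a weak Weyl coupling then \emph{raises} the
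Fermi pressure.

The inequality $\chi_A\ge\chi_0$ for fermions also fails in a Zeeman field.
Consider the uniform planar Rashba gas at $T=0$, in a perpendicular field
$h>2\kappa^2$. In terms of $y=k^2/2$, its bands are $y\pm(h^2+2\kappa^2y)^{1/2}$.
Let $n$ be $2\pi$ times the density. Only the lower band is occupied for
$n<2(h+\kappa^2)$, and there
\[
\frac{\partial n}{\partial\mu}
=\Big[1-\frac{\kappa^2}{\sqrt{h^2+2\kappa^2n}}\Big]^{-1}<2.
\]
Without coupling, $\partial n/\partial\mu=2$ as soon as $n>2h$. The coupled gas is
therefore less compressible for $2h<n<2(h+\kappa^2)$. The second virial
coefficient is nevertheless reduced in magnitude in every field, because Section
IIIB gives $q(2\beta)\le q(\beta)$.

For higher spin the answer depends on the coupling. A spin-1 particle with coupling
$\kappa k_xS_z$ has $w=(2+\e^{-\beta\kappa^2/2})/3$. Then $r>1$, and the statistical
interaction is strengthened. On the other hand, the derivation of
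Eq.~(\ref{spin}) holds for matrices of any size. For the isotropic coupling
$\kappa\,\bk\cdot\mathbf S$ in three dimensions and zero field, $M$ commutes with all
rotations and is a multiple of the identity. Hence $\mathcal S_A\ge\mathcal S_0$, so
Weyl coupling weakens the Bose attraction for every spin and in every trap.

\head{V. SUMMARY AND OUTLOOK}

Linear SOC of pseudospin-$\frac12$ particles moves the pressure and the
compressibility of an ideal quantum gas toward their classical values, at every
temperature and particle number. We have proved this for fermions in convex traps
without a Zeeman field, and for bosons in all traps and all fields. For bosons the
coupling also lowers the condensation temperature. In zero field the Weyl coupling
is the extreme case for the pressure. Monotonic dependence on the overall strength
requires a ring or a sphere of band minima.

The results concern noninteracting gases with semiclassical state counting, and do
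not address the effects of discrete trap levels. One question within this model
remains open. For fermions in a Zeeman field, we have shown that SOC lowers the
pressure only at the order of the second virial coefficient. We do not know whether
it does so at all densities.

\appendix
\numberwithin{equation}{section}
\section*{Appendix}

\section{Logarithmic Sobolev inequality for matrices}

The inequality used in Eq.~(\ref{dY}) is
\begin{equation}\label{LSI}
\EE\tr(X\ln X)-\tr(M\ln M)\le\tfrac12\mathcal I[X],\qquad M=\EE X.
\end{equation}
It is a known matrix form of the Bakry--\'Emery estimate \cite{bakry,gao,li}. We
include the short proof for the functions $X$ needed here.

Let $X_\tau(\bg)=\EE'X(\bg_\tau)$, where
$\bg_\tau=\e^{-\tau}\bg+\sqrt{1-\e^{-2\tau}}\,\bg'$ and $\EE'$ averages over an
independent standard Gaussian vector $\bg'$. Then
$\partial_\tau X_\tau=(\nabla^2-\bg\cdot\nabla)X_\tau$ and $X_\infty=M$. The matrices
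$X_\tau$ and $X_\tau^{-1}$, and the first two $\bg$-derivatives of $X_\tau$, are
bounded by $c\,\e^{c|\bg|}$ uniformly in $\tau$. This justifies the differentiations
and limits below. Integration by parts gives
\[
\frac{\dd}{\dd\tau}\EE\tr(X_\tau\ln X_\tau)=-\mathcal I[X_\tau]
=-\sum_j\EE\,Q(X_\tau,\partial_jX_\tau),
\]
where
\[
Q(X,V)=\int_0^\infty\tr\big[V(X+u)^{-1}V(X+u)^{-1}\big]\dd u.
\]
Lieb \cite{lieb} proved that $Q$ is jointly convex in the positive matrix $X$ and
the Hermitian matrix $V$. It is also quadratic in $V$, and
$\partial_jX_\tau=\e^{-\tau}\EE'(\partial_jX)(\bg_\tau)$. Since $\bg_\tau$ is a
standard Gaussian vector, Jensen's inequality gives
$\mathcal I[X_\tau]\le\e^{-2\tau}\mathcal I[X]$. Integration over $0<\tau<\infty$
proves Eq.~(\ref{LSI}).

\section{Spin polarization}

Put $\bx=\beta\bh\ne0$ and $\by=\sqrt\beta A\bg$. Since $\bg$ and $-\bg$ have the same
distribution, $2M=\EE B$, where
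\[
B=\e^{-\bs\cdot(\bx+\by)}+\e^{-\bs\cdot(\bx-\by)}\equiv B_0+\bs\cdot\mathbf B.
\]
Both exponentials are $2\times2$ matrices of unit determinant. The Golden--Thompson
inequality $\tr\e^F\e^G\ge\tr\e^{F+G}$ for Hermitian $F$ and $G$ \cite{golden} then
gives
\begin{equation}\label{det}
B_0^2-|\mathbf B|^2=\det B
=2+\tr\big[\e^{-\bs\cdot(\bx+\by)}\e^{\bs\cdot(\bx-\by)}\big]\ge4\cosh^2|\by|.
\end{equation}
Next, $\cosh\sqrt u$ is strictly convex for $u\ge0$, and
$|\bx\pm\by|^2=|\bx|^2+|\by|^2\pm2\,\bx\cdot\by$. Hence
\begin{equation}\label{B0}
B_0=\cosh|\bx+\by|+\cosh|\bx-\by|\le2\cosh|\bx|\cosh|\by|,
\end{equation}
with strict inequality when $\bx$ and $\by$ are linearly independent.

Equations (\ref{det}) and (\ref{B0}) imply
$1-|\mathbf B|^2/B_0^2\ge1/\cosh^2|\bx|$, that is, $|\mathbf B|\le B_0\tanh|\bx|$. For a
non-removable coupling, $\bx$ and $\by$ are linearly independent for almost every
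$\bg$. Therefore
\[
|\mathbf m|=\frac{|\EE\mathbf B|}{\EE B_0}\le\frac{\EE|\mathbf B|}{\EE B_0}
<\tanh\beta|\bh|.
\]

\section{Fermions with a ring or sphere of minima}

Let $\kappa_1=\kappa_2=\kappa>0$ and $\rho_0\propto\eps^s$ with $s\ge0$. Write
$\cN_\lambda$ for the number of states at coupling $\lambda A$. Since $\rho_0$ is
log-concave, Section IIIA already covers the comparison with $\lambda=0$. So let
$\lambda_\gII>\lambda_\gI>0$.

By Eq.~(\ref{ring}), $w(\beta)/\beta^2$ is the Laplace transform of
\[
G(\eps)=(\eps-\Delta)_++\kappa^2\min\big(1,\sqrt{\eps/\Delta}\big),\qquad\eps>0,
\]
where the minimum equals $1$ if $\Delta=0$. This function is concave on
$(0,\infty)$, because for $\Delta>0$ its left slope at $\eps=\Delta$ is
$\kappa^2/(2\Delta)\ge1$. The Laplace transform of $\cN_\lambda$ is proportional to
$\beta^{-s-2}w(\lambda^2\beta)$. Hence
$\cN_\lambda(\eps)=\lambda^{2(s+1)}\cN_1(\eps/\lambda^2)$, and for $s>0$
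\begin{equation}
\cN_1(\eps)\propto\eps^s\int_0^1(1-u)^{s-1}G(\eps u)\,\dd u.
\end{equation}
The case $s=0$ occurs only for $d=2$, where $\Delta>0$, and then $\cN_1\propto G$.

In both cases $\cN_1$ is $\eps^s$ times a positive concave function. Thus
$\cN_1^{1/(s+1)}$ is a weighted geometric mean of concave functions, and is concave.
It increases continuously and strictly from $0$ to $\infty$, so its inverse
$\mathcal E(y)$ is convex. The inverse of $\cN_\lambda^{1/(s+1)}$ is
$\mathcal E_\lambda(y)=\lambda^2\mathcal E(y/\lambda^2)$. Its slope
$\mathcal E'(y/\lambda^2)$ is nonincreasing in $\lambda$. Therefore
$\mathcal E_\gI(y)-\mathcal E_\gII(y)$ is nondecreasing in $y$.

Now choose $\mu_\gI$ and $\mu_\gII$ to give the same $N$, and put
\[
D(\eps)=\cN_\gII(\eps)-\cN_\gI(\eps+\mu_\gI-\mu_\gII).
\]
For $\eps\le0$ we have $D\le0$. For $\eps>0$, put $y=\cN_\gII(\eps)^{1/(s+1)}$. Then
$D(\eps)\ge0$ exactly when $\mathcal E_\gI(y)-\mathcal E_\gII(y)\ge\mu_\gI-\mu_\gII$.
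So there is an $\eps_*\in[0,\infty]$ with $D\le0$ below it and $D\ge0$ above it.

The continuous function $D$ is not identically zero, since otherwise the function
$q$ in Eq.~(\ref{qring}) would be constant. Equality of the particle numbers means
that $\int D(\eps)\psi(\eps-\mu_\gII)\,\dd\eps=0$, so $\eps_*$ is finite. Using
$-\psi'(x)=\beta\psi(x)\tanh(\beta x/2)$, we obtain
\begin{equation}
\chi_\gII-\chi_\gI=\beta\int D(\eps)\,\psi(\eps-\mu_\gII)
\Big[\tanh\frac{\beta(\eps-\mu_\gII)}2-\tanh\frac{\beta(\eps_*-\mu_\gII)}2\Big]\dd\eps.
\end{equation}
The integrand is nonnegative and not identically zero. Hence $\chi_\gII>\chi_\gI$,
which completes the proof of Result~3.

\end{document}
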